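# Uniserial representations of finite dimensional algebras: Short proofs of the finiteness criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short proofs are given of Huisgen-Zimmermann's necessary condition and sufficient condition for a path to be the mast of only finitely many uniserial modules. The accompanying dimension bound and the underlying condition (N) are proved as well, all over an arbitrary infinite field. The main tool is a one-line formula for the effect of a change of top element.

## 1. Introduction and setting

Our aim is to prove the main results of [6] with a few lines of linear algebra each. These results address Auslander's question of which algebras have *finite uniserial type*, meaning only finitely many uniserial modules up to isomorphism (see [1, p. 411]). Huisgen-Zimmermann sorts the uniserial modules by certain paths $p$, their masts, and parametrizes those with mast $p$ by an affine variety $V_p$ [5]. In [6] she shows that finite uniserial type implies a combinatorial condition (N). In the presence of (N), her central result [6, Preview 5.3, Theorems 5.4 and 5.7] gives a necessary condition for $p$ to carry only finitely many uniserial modules, a bound on $\dim V_p$ in that case, and a nearly matching sufficient condition.

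Over algebraically closed fields, Bongartz and Huisgen-Zimmermann later embedded $V_p$ in a Grassmannian [3] and identified the isomorphism classes with the orbits of a unipotent group [4, Theorem A]. This yields a second proof of the dimension bound. Finite uniserial type of the algebra as a whole is characterized in [4] and, earlier, by Bongartz [2], whose note we quote from the account in [4]. For the two criteria concerning a single mast, we know of no proof other than the original one.

Section 2 contains two observations on top elements. The first is the isomorphism system of [5, Theorem B], left unexpanded. The second writes the orbit map of [4] directly in coordinates. It replaces both the elimination argument of [6, Lemma 5.5] and the passage to Grassmannians.

In Section 3 we obtain (N). The family of modules we use is that of [6, Lemma 3.1]. In place of the ensuing analysis of isomorphism equations, we note that on a shortest offending mast the quotient by the socle has only scalar endomorphisms.

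Section 4 proves the central result. The necessary condition comes from the remark that, under (N), a path can act only along a subword of the mast. For the sufficient condition we keep the idea from [6] of adjusting the top element, but the two inductions which implement it there disappear. One becomes the fact that two words have at most one first disagreement, and the other becomes a single congruence.

Section 5 is a supplement. The same congruence gives an exact test for finite uniserial type and recovers, over any infinite field, the two conjectures of [6] which were settled in [2] and [4].

### Setting and Prerequisites

Let $K$ be an infinite field and $\Lambda=K\Gamma/I$, with $\Gamma$ a finite quiver and $I$ an admissible ideal. The radical of $\Lambda$ is $J$. Modules are left modules and are counted up to isomorphism. In a product $qu$ of paths, $u$ is traversed first, and we call $u$ a *right subpath* of $qu$.

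A *mast* of a uniserial module $U$ of length $l+1$ is a path $p$ of length $l$ with $pU\neq0$; we also say that $p$ *carries* $U$. We always write
$$p=\beta_l\cdots\beta_1,\qquad \beta_i:e(i-1)\to e(i),\qquad p_i=\beta_i\cdots\beta_1,\qquad p_0=e=e(0).$$
A *top element* of $U$ is an element $x\in eU\setminus JU$. Since $px\ne0$, the elements $x_i=p_ix\in e(i)U$ form a basis of $U$, and those with $i\ge n$ span $J^nU$. Each subpath $\beta_n\cdots\beta_{i+1}$ is again a mast, namely of $J^iU/J^{n+1}U$.

Let $u=p_m$, and let $\alpha$ be an arrow starting in $e(m)$ such that $\alpha u$ is not a right subpath of $p$. The pair $(\alpha,u)$ is a *detour* if the set
$$I(\alpha,u)=\{n\mid m<n\le l,\ \alpha\text{ ends in }e(n)\}$$
is nonempty. For each detour there is a unique expansion
$$\alpha x_m=\sum_{n\in I(\alpha,u)}k_n(\alpha,u)\,x_n. \tag{1}$$
The family of all these scalars is denoted $k(U,x)$, and $V_p$ is the set of all points $k(U,x)$ with $U$ carried by $p$. This is the variety of [5] and [6]; compare [4, Section 1].

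Any family $k$ of scalars defines a $K\Gamma$-module $M_k$ with basis $x_i\in e(i)M_k$: impose (1) and $\beta_{i+1}x_i=x_{i+1}$, and let the remaining products of arrows with basis vectors vanish. Then $V_p=\{k\mid IM_k=0\}$. In particular, $V_p$ is Zariski closed.

The coordinate functions $X_n(\alpha,u)$ on $V_p$ are called *variables*. We write $X(x)$ for the value of a variable $X$ at $k(U,x)$. A variable is *slack* if it is transcendental over $K$ in the coordinate ring of $V_p$, that is, if it takes infinitely many values. In the language of [6], a detour with a slack variable is a slack halyard, and $p_n$ is the path $v_n(\alpha,u)$.

No result from the papers cited is used in the proofs below.

## 2. Changing the top element

Fix a uniserial module $U$ with mast $p$ and top element $x$, and set
$$T=\{j\mid 1\le j\le l,\ e(j)=e\}.$$
The $x_j$ with $j\in T$ form a basis of $eJU$. Up to scalar factors, which do not affect the associated points of $V_p$, the top elements of $U$ are the elements $x+z$ with $z\in eJU$.

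**Lemma 2.1.** *Let $X=X_n(\alpha,u)$ be a variable, let $k=k(U,x)$, and put*
$$r=\alpha u-\sum_{i\in I(\alpha,u)}k_i(\alpha,u)\,p_i .$$
*If $z\in eJU$ and $rz\equiv c\,p_nx \pmod{J^{n+1}U}$ with $c\in K$, then $X(x+z)=X(x)+c$.*

*Proof.* Let $y=x+z$ and $k'=k(U,y)$. Since $rx=0$,
$$rz=ry=\sum_{i\in I(\alpha,u)}\bigl(k_i'(\alpha,u)-k_i(\alpha,u)\bigr)\,p_iy.$$
Modulo $J^{n+1}U$, the elements $p_0y,\dots,p_ny$ form a basis, the later $p_iy$ vanish, and $p_ny\equiv p_nx$. Compare the coefficients of $p_ny$. $\square$

**Lemma 2.2.** *The map*
$$\theta_U:K^T\to V_p,\qquad c\mapsto k\Bigl(U,\ x+\sum_{j\in T}c_jx_j\Bigr)$$
*is polynomial, and its image is $\{k\in V_p\mid M_k\cong U\}$.*

*Proof.* The image is as stated by the above description of the top elements. For $y=x+\sum c_jx_j$, the transition matrix from the basis $(p_ix)$ to the basis $(p_iy)$ is unitriangular, with entries polynomial in $c$. Its inverse therefore has polynomial entries too, and so do the matrices of the arrows in the basis $(p_iy)$. $\square$

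## 3. The necessary condition (N) for finite uniserial type

**Proposition 3.1** [6, Proposition 3.2]**.** *Let $\alpha:e\to e'$ be an arrow, and let $p:e\to e'$ be a mast of positive length whose first and last arrows both differ from $\alpha$. Then some subpath of $p$ carries infinitely many uniserial modules.*

*Proof.* Keeping $\alpha$ fixed, we may assume that no shorter subpath of $p$ satisfies the hypothesis. Choose a uniserial module $U$ with mast $p$ and top element $x$, and put $\overline U=U/Kx_l$.

We claim that $\operatorname{End}\overline U=K$. Otherwise, subtracting a scalar from a non-scalar endomorphism gives an endomorphism with image $J^d\overline U$, where $0<d<l$. Comparison of composition series shows that $e(d+i)=e(i)$ for $0\le i<l-d$. Thus $\beta_l\cdots\beta_{d+1}$ runs from $e$ to $e'$, and minimality forces $\beta_{d+1}=\alpha$. Since $\beta_l\neq\alpha$, we have $d+1<l$, whence $e(1)=e(d+1)=e'$. But then the subpath $\beta_1$ contradicts minimality.

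For $c\in K$, define a representation $U_c$ on the space $U$ by replacing $\alpha x_0$ with $\alpha x_0+cx_l$ and keeping all other products of arrows with basis vectors. Arrows kill $x_l$ and map into the span of $x_1,\dots,x_l$, so paths of length at least 2 act as before. Hence $IU_c=0$. As $\beta_1\ne\alpha$, we still have $p_ix_0=x_i$. So $U_c$ is uniserial with mast $p$, and $U_c/Kx_l=\overline U$.

Let $g:U_c\to U_{c'}$ be an isomorphism. By the claim, we may scale $g$ so that $g(x_0)\in x_0+Kx_l$. Then $g(x_i)=p_ig(x_0)=x_i$ for $i\ge1$. The fact that $g$ commutes with $\alpha$ on $x_0$ now reads $\alpha x_0+cx_l=\alpha x_0+c'x_l$. Thus $c=c'$. $\square$

As an immediate consequence we obtain

**Theorem 3.2** [6, Theorem 3.3(I)]**.** *Every algebra $\Lambda$ of finite uniserial type satisfies the following condition.*

**(N)** *If $\alpha:e\to e'$ is an arrow, then each mast $e\to e'$ of positive length has $\alpha$ as its first or its last arrow.* $\square$

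Since every arrow is a mast, (N) excludes double arrows.

## 4. Masts with finitely many uniserial modules – subwords versus subpaths

Call a path $q$ of positive length a *subword* of a path $q'$ if the arrows of $q$ form a subsequence, not necessarily consecutive, of the arrows of $q'$. In these terms the two criteria read as follows.

**Preview 4.1.** *Assume (N). For $p$ to carry only finitely many uniserial modules, it is necessary that $\alpha u$ be a subword of $\beta_n\cdots\beta_2$ for each slack variable $X_n(\alpha,u)$. It is sufficient that, for each such variable, $\alpha u$ be an unbroken terminal segment of $p_n$.*

**Theorem 4.2** [6, Theorem 5.4]**.** *Assume (N), and let $p$ be a mast of positive length which carries only finitely many uniserial modules.*

(a) *If $X_n(\alpha,u)$ is slack and $u=\beta_m\cdots\beta_1$, then*
$$p_n=\alpha\,\epsilon_m\beta_m\cdots\epsilon_1\beta_1\,w,$$
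*where $w:e\to e$ is a right subpath of $p$ of positive length and each $\epsilon_i$ is a possibly trivial cycle at $e(i)$.*

(b) *$\dim V_p\le|T|$. In other words, $p$ visits $e$ at least $\dim V_p+1$ times, the start included.*

Condition (N) enters only through the next lemma.

**Lemma 4.3.** *Assume (N). Then $\beta_i=\alpha$ for every detour $(\alpha,u)$ and every $i\in I(\alpha,u)$. Consequently, in any uniserial module with mast $p$, if $q$ is a path of positive length and $x_h$ occurs in the expansion of $qx_j$, then $q$ is a subword of $\beta_h\cdots\beta_{j+1}$.*

*Proof.* Let $u=p_m$. The mast $\beta_i\cdots\beta_{m+1}$ has the same endpoints as $\alpha$ and does not start with $\alpha$, so it ends with $\alpha$. Hence, for any arrow $\gamma$, the element $\gamma x_j$ involves only vectors $x_h$ with $h>j$ and $\beta_h=\gamma$; this includes the case $\gamma=\beta_{j+1}$. Apply this to the arrows of $q$ in turn. $\square$

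*Proof of Theorem 4.2.* (a) The variable $X=X_n(\alpha,u)$ takes infinitely many values, while there are only finitely many modules. So some module $U$ has top elements $x$ and $x+z$, with $z\in eJU$, at which the values of $X$ differ. By Lemma 2.1 with $c=0$, we have $rz\notin J^{n+1}U$. Thus some $x_h$ with $h\le n$ occurs in some $qx_j$, where $j\ge1$ and $q$ is one of the paths in $r$. By Lemma 4.3, $q$ is a subword of $\beta_n\cdots\beta_2$.

Now $q$ is either $\alpha u$ or a path $p_i$ with $i\in I(\alpha,u)$. In both cases $q$ properly extends $u$ and ends with $\alpha$. So $\alpha u$ is a subword of $q$, and hence of $\beta_n\cdots\beta_2$. Because $\beta_n=\alpha$, we may place the last arrow of this subword in position $n$. Let $w$ be the part of $p_n$ which precedes the subword; it contains position 1 and so has positive length. The gaps between consecutive arrows of the subword are the cycles $\epsilon_i$.

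(b) By Lemma 2.2, $V_p$ is the union of the closures of finitely many sets $\theta_U(K^T)$. Composition with $\theta_U$ embeds the coordinate ring of such a closure in the polynomial ring $K[c_j\mid j\in T]$. Its transcendence degree, and therefore its dimension, is at most $|T|$. $\square$

For the converse, only the absence of double arrows is needed.

**Theorem 4.4** [6, Theorem 5.7]**.** *Suppose that $\Gamma$ has no double arrows, and let $p$ be a mast of positive length. If, for each slack variable $X_n(\alpha,u)$, there is a right subpath $w:e\to e$ of $p$ with $p_n=\alpha uw$, then $p$ carries only finitely many uniserial modules.*

Call a variable $X_n(\alpha,u)$ a *repeat with shift $j$* if $p_n=\alpha up_j$. Here $j\in T$, since $\alpha u$ is not a right subpath of $p$. For $j\in T$, write $p=q_jp_j$. A repeat with shift $j$ amounts to a right subpath $\alpha u$ of $q_j$ such that $u$ is a right subpath of $p$ while $\alpha u$ is not. It thus marks the first disagreement between $q_j$ and $p$. So there is exactly one repeat $Y_j$ for each $j$ in
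$$R=\{j\in T\mid q_j\text{ is not a right subpath of }p\},$$
and there are no others. Put
$$W_p=\{k\in V_p\mid Y_j(k)=0\text{ for all }j\in R\}.$$

**Lemma 4.5.** *Suppose that $\Gamma$ has no double arrows, and let $U$ be uniserial with mast $p$ and top element $x$. For $j\in R$, the difference $Y_j(\theta_U(c))-c_j$ depends only on the $c_i$ with $i<j$. In particular, $U\cong M_k$ for some $k\in W_p$.*

*Proof.* Write $Y_j=X_n(\alpha,u)$ with $u=p_m$, so that $n=m+1+j$. Set
$$y=x+\sum_{i<j}c_ix_i,\qquad z=\sum_{i\ge j}c_ix_i\in J^jU,$$
and form $r$ as in Lemma 2.1 for the top element $y$. The distinct arrows $\alpha$ and $\beta_{m+1}$ have different endpoints, so all paths in $r$ other than $\alpha u$ have length at least $m+2$. Therefore
$$rz\equiv\alpha uz\equiv c_j\,\alpha up_jx=c_j\,p_nx\equiv c_j\,p_ny\pmod{J^{n+1}U},$$
and Lemma 2.1 gives $Y_j(y+z)=Y_j(y)+c_j$. This is the first assertion. For the second, choose the $c_j$ in increasing order of $j$ so that all the $Y_j$ vanish. $\square$

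*Proof of Theorem 4.4.* By hypothesis, the slack variables are repeats, so they vanish on $W_p$. The other variables take only finitely many values. Hence $W_p$ is finite, and by Lemma 4.5 it represents every uniserial module with mast $p$. $\square$

## 5. An exact test for finite uniserial type

The proof of the central result of [6] is now complete. If all masts are considered at once, the sets $W_p$ also close the gap between the two criteria.

The last sentence of the following theorem is [6, Conjecture 5.11]. Uniqueness of the module is due to Bongartz [2], and the fact that $V_p$ is an affine space is due to Bongartz and Huisgen-Zimmermann [4], for algebraically closed $K$. As in [4, Section 3], we add one composition factor at a time.

**Theorem 5.1.** *The following conditions are equivalent:*

(1) *$\Lambda$ has finite uniserial type.*

(2) *$\Gamma$ has no double arrows, and $W_p$ is a single point for every mast $p$.*

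*If they hold, each mast $p$ carries exactly one uniserial module, and the repeats define an isomorphism $V_p\cong\mathbb A^{|R|}$.*

*Proof.* By Lemma 4.5, condition (2) implies that each of the finitely many masts carries exactly one module. This gives (1).

Assume (1). Theorem 3.2 excludes double arrows. We show $|W_p|=1$ by induction on $l$, the case $l=0$ being trivial. Let $l\geq1$. By induction and Lemma 4.5, each shorter mast carries a unique module. We first prove:

$(*)$ *If $x,y$ are top elements of a uniserial module $U$ with mast $p$, and $Y_j(x)=Y_j(y)$ for all $j\in R$, then $k(U,x)=k(U,y)$.*

Applying an automorphism of $U$ to $x$ does not change $k(U,x)$. Use this freedom to place $y-x$ as deep as possible in the radical series. Scalars being automorphisms, we then have $y=x+\sum_{i\in T}c_ix_i$. Suppose that $y\neq x$, and let $j$ be minimal with $c_j\ne0$. Lemma 4.5 shows that $j\notin R$, that is, $q_j=p_{l-j}$. So $J^jU$ and $U/J^{l-j+1}U$ share a mast shorter than $p$ and are isomorphic. Hence $U$ has an endomorphism $f$ with image $J^jU$, which we may scale so that $f(x)\equiv y-x\pmod{J^{j+1}U}$. The automorphism $1+f$ moves $x$ closer to $y$, a contradiction. This proves $(*)$.

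By $(*)$, distinct points of $W_p$ represent non-isomorphic modules. So $W_p$ is finite, and it is nonempty by Lemma 4.5. The variables and repeats of $p_{l-1}$ are those of $p$ with $n<l$, so factoring out the socle maps $W_p$ to the single point $W_{p_{l-1}}$. Thus the coordinates with $n<l$ are constant on $W_p$.

Fix these coordinates at their constant values. The others only contribute multiples of $x_l$, which every arrow kills, so the matrix of any path on $M_k$ is an affine-linear function of them. The equations $IM_k=0$ and $Y_j(k)=0$ therefore exhibit $W_p$ as an affine subspace. Being finite and nonempty over an infinite field, it is a point. This proves (2).

Finally, since $p$ carries a single module $U$, statement $(*)$ says that $Y=(Y_j):V_p\to K^R$ is injective. Let $\theta$ be the restriction of $\theta_U$ to the coordinate subspace $K^R\subseteq K^T$. By Lemmas 2.2 and 4.5, $Y\theta$ is a unitriangular polynomial map and so has a polynomial inverse. Then $\theta(Y\theta)^{-1}$ is a polynomial inverse of $Y$. $\square$

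**Example 5.2.** The algebra of [6, Example 5.6(b)] has arrows
$$\alpha_1:1\to2,\quad\alpha_2:2\to1,\quad\alpha_3:2\to3,\quad\alpha_4:3\to2,\quad\alpha_5:2\to4$$
and relations $\alpha_2\alpha_1\alpha_2$, $\ \alpha_3\alpha_4$, $\ \alpha_2\alpha_4$, $\ \alpha_5\alpha_1-\alpha_5\alpha_4\alpha_3\alpha_1$. For $p=\alpha_5\alpha_4\alpha_3\alpha_1\alpha_2\alpha_1$, there are three variables $a,b,c$, given by
$$\alpha_3x_1=ax_4,\qquad\alpha_5x_1=bx_6,\qquad\alpha_5x_3=cx_6.$$
The relations reduce to $b=a$ and $c=1$. The only repeat is $a=Y_2$. As $b$ is slack without being a repeat, Theorem 4.4 does not apply. But $W_p=\{(0,0,1)\}$, so Lemma 4.5 shows at once that $p$ carries a single uniserial module.
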